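# Identifiability, detection thresholds and mass bias for gravitational waves of superspinar binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Injection studies have found that a superspinar primary biases an analysis restricted to the Kerr bound, while a superspinar secondary goes unnoticed. We study this problem analytically for the aligned-spin TaylorF2 waveform and an arbitrary noise curve. We show that every superspinar binary is distinguishable from all black hole binaries at high enough signal-to-noise ratio. Superspinar binaries fall into three explicit classes, according to whether the difference first appears at 1.5, 2 or 2.5 post-Newtonian (PN) order. For light binaries we obtain the distance to the nearest black hole signal in each class, with its exact leading coefficient. Binaries of the third class have a distant black hole twin with the same phase through 2PN order, which a Fisher analysis misses. We also prove that the Kerr bound makes the best fit underestimate the mass ratio of rapidly spinning sources, and we give an explicit lower bound on the signal-to-noise ratio that any test needs to reveal a superspinar secondary.

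## I. Introduction

The dimensionless spin of a Kerr black hole obeys $|\chi|\le1$. Objects with a Kerr exterior and $|\chi|>1$, called superspinars, have been proposed in string theory [1]. Their inspiral can be described by the PN expansion, which does not restrict the spins.

Uchikata and Narikawa [2] analyzed simulated superspinar signals with spin priors $|\chi_i|\le1$ and $|\chi_i|\le1.5$, for two pairs of masses. A superspinar primary could bias the masses and give strong evidence for the wider prior, whereas a superspinar secondary did neither. They found no degeneracy that explained the mass bias. Fisher forecasts were given earlier in Refs. [3,4]. The most recent one, for subsolar masses, is by Sruthy *et al.* [5], who caution that small marginalized errors do not establish a superspinar because the two spins are anticorrelated. It is well known that the phase mainly measures one combination of the spins [6–8].

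These studies either sample a few sources or linearize the waveform around the source. Excluding black holes, however, requires a comparison with every black hole binary, including distant ones. In this paper we make that comparison and obtain four results.

1. No black hole binary reproduces a superspinar inspiral exactly.
2. For light binaries, the distance to the nearest black hole signal follows one of three scaling laws. Which one applies depends on two spin combinations, and not simply on which body exceeds the bound.
3. For rapidly spinning sources, the sign of the mass bias is independent of the noise curve.
4. At the signal-to-noise ratios (SNRs) of Ref. [2], no test can reliably detect its secondary-only superspinars in our waveform model.

Section II describes the waveform and the three classes, and Sec. III defines the distance. Section IV states and proves the results, and Sec. V concludes. Elementary inequalities are collected in Appendix A.

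## II. Superspinar binaries

### A. Inspiral phase

We set $G=c=1$ and take $m_1\ge m_2$. Let $M=m_1+m_2$, $X_i=m_i/M$, $q=m_2/m_1$, $\eta=X_1X_2$, $\delta=X_1-X_2$ and $\mathcal M_c=M\eta^{3/5}$. For the aligned spins $\chi=(\chi_1,\chi_2)$ we use

$$s=X_1\chi_1+X_2\chi_2,\qquad d=X_1\chi_1-X_2\chi_2 .$$

The waveform is $\tilde h\propto f^{-7/6}e^{i\Psi}$. With $v=(\pi Mf)^{1/3}$ and $N=3/(128\eta)$,

$$\Psi=2\pi ft_c-\phi_c+N\left[v^{-5}+\psi_2v^{-3}+\psi_3v^{-2}+\psi_4v^{-1}+\psi_5(1+3\ln v)+\psi_6v+\psi_7v^2\right].\tag{1}$$

We keep spin-orbit terms through 3.5PN order and spin-spin terms at 2PN order, with Kerr quadrupoles [4,9]:

$$
\begin{aligned}
\psi_2&=\tfrac{3715}{756}+\tfrac{55}{9}\eta,\qquad \psi_3=\beta-16\pi,\\
\psi_4&=\tfrac{15293365}{508032}+\tfrac{27145}{504}\eta+\tfrac{3085}{72}\eta^2-\sigma,\qquad
\psi_5=\left(\tfrac{38645}{756}-\tfrac{65}{9}\eta\right)\pi-\gamma,\\
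\psi_6&=\tfrac{11583231236531}{4694215680}-\tfrac{640\pi^2}{3}-\tfrac{6848}{21}(\gamma_E+\ln4v)+\left(\tfrac{2255\pi^2}{12}-\tfrac{15737765635}{3048192}\right)\eta\\
&\quad+\tfrac{76055}{1728}\eta^2-\tfrac{127825}{1296}\eta^3+\pi\left(\tfrac{1880}{3}s+130\,\delta d\right),\\
\psi_7&=\left(\tfrac{77096675}{254016}+\tfrac{378515}{1512}\eta-\tfrac{74045}{756}\eta^2\right)\pi-\lambda_ss-\lambda_d\,\delta d .
\end{aligned}
$$

Here $\gamma_E$ is Euler's constant and $\delta d$ denotes a product. The spin combinations are

$$\beta=\frac{94s+19\,\delta d}{3},\qquad \sigma=\frac58\,(80s^2+d^2),\qquad \gamma=\gamma_ss+\gamma_d\,\delta d,\tag{2}$$

and the remaining coefficients are

$$
\begin{aligned}
\gamma_s&=\tfrac{554345}{2268}+\tfrac{55}{9}\eta,&\lambda_s&=\lambda_d+\tfrac{170978035}{48384}-\tfrac{2876425}{672}\eta-\tfrac{4735}{144}\eta^2,\\
\gamma_d&=\tfrac{6380}{81}+\tfrac{85}{9}\eta,&\lambda_d&=\tfrac{7189233785}{3048192}-\tfrac{458555}{6048}\eta+\tfrac{5345}{144}\eta^2 .
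\end{aligned}
$$

The Jacobian of $(\beta,\gamma)$ with respect to $(s,d)$ is $\delta\Gamma/3$, where

$$\Gamma=94\gamma_d-19\gamma_s=\tfrac{2086535}{756}+\tfrac{2315}{3}\eta>0 .\tag{3}$$

### B. Twins and the three classes

Black hole binaries fill the square $\mathcal K=[-1,1]^2$ of the spin plane. On this square $|\beta|\le\beta_{\max}=(113-76\eta)/3$, with equality only at $\pm(1,1)$. A superspinar binary is one with $\chi\notin\mathcal K$.

Define $\zeta=47d-760\,\delta s$ and $R=2209+7220\delta^2$. Expanding both sides verifies the identity

$$\sigma=\frac{5}{8R}\,(180\beta^2+\zeta^2).\tag{4}$$

At fixed masses, the phase through 2PN order therefore determines the spins up to the reflection $(\beta,\zeta)\to(\beta,-\zeta)$. We call the image $\chi^*$ the *twin* of $\chi$. It satisfies

$$s^*=s+\frac{19\,\delta\zeta}{R},\qquad d^*=d-\frac{94\zeta}{R},\qquad \gamma-\gamma^*=\frac{\delta\Gamma\zeta}{R}.\tag{5}$$

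Each superspinar binary belongs to exactly one of the following classes.

- **Class I:** $|\beta|>\beta_{\max}$.
- **Class II:** $|\beta|\le\beta_{\max}$ and $\chi^*\notin\mathcal K$. By Eq. (4), the gap $E=\min\{|\sigma-\sigma'|:\chi'\in\mathcal K,\ \beta'=\beta\}$ is then positive.
- **Class III:** $\chi^*\in\mathcal K$.

For equal masses the reflection exchanges the two bodies, so class III is empty. For $q<1$, the corner $(1,1)$ has $\zeta=-713\delta\ne0$. Its twin is another point with $\beta=\beta_{\max}$, and so lies outside $\mathcal K$. Twins of nearby black hole binaries then fill an open part of class III.

One injection of Ref. [2] is in class III. For $q=0.1$, the spins $(0.1,-1.1)$ have the twin $(0.010,0.151)$, an almost nonspinning black hole binary.

## III. Method of the analysis

We consider a detector with stationary Gaussian noise of spectral density $S_n$, on a fixed band $0<f_1\le f\le f_2<\infty$. Angle brackets denote averages with the weight $w\propto f^{-7/3}/S_n$, which may be any positive integrable function.

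Primes denote a black hole template with arbitrary masses, time and phase, and with $\chi'\in\mathcal K$. Writing $g=\Psi-\Psi'$, we define

$$D^2=\inf\left(1-|\langle e^{ig}\rangle|^2\right),\qquad D_\Psi^2=\inf\,\mathrm{Var}\,g,\tag{6}$$

where both infima run over all such templates. Thus $\sqrt{1-D^2}$ is the fitting factor. A source of SNR $\rho$ lies at noise-weighted distance $\rho D$ from the set of black hole signals.

Suppose a test has false-alarm probability at most $\Phi(-z)$ for every black hole signal, where $\Phi$ is the standard normal distribution function. The Neyman–Pearson lemma, applied to the source and each black hole signal, gives

$$P_{\rm detect}\le\Phi(\rho D-z).\tag{7}$$

Conversely, for noise-free data the maximized log likelihoods of the two hypotheses differ by $\rho^2D^2/2$. Take fixed priors whose supports contain the source and the best fit, respectively. As the noise level tends to zero, Laplace's principle gives $\ln\mathrm{BF}\sim\rho^2D^2/2$ for the Bayes factor, a relation familiar from Ref. [10]. The threshold SNR is therefore set by $1/D$. Upper bounds on $D$ also hold for a network: one sums the weights and keeps the true sky position and orientation.

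Fix a reference frequency $f_0$, and put $x=(f/f_0)^{1/3}$ and $\nu=(\pi Mf_0)^{1/3}$. Every $g$ is a combination of $1$, $f$ and the eight functions

$$x^{-5},\quad x^{-3},\quad x^{-2},\quad x^{-1},\quad \ln f,\quad x,\quad x\ln x,\quad x^2 .\tag{8}$$

These ten functions are linearly independent. Their coefficients serve as flat coordinates, as in template placement [11].

**Lemma.** *We have $D\le D_\Psi$, and $D>0$ whenever $D_\Psi>0$. Moreover, $D=D_\Psi[1+O(D_\Psi^2)]$ as $D_\Psi\to0$, and $D\to1$ as $D_\Psi\to\infty$. These statements are uniform over all sources.*

*Proof.* Let $\mu(g)=1-|\langle e^{ig}\rangle|^2$, which is the double average of $1-\cos[g(f)-g(f')]$. Taylor's inequalities for the cosine and equivalence of norms in finite dimension give

$$\mathrm{Var}\,g-C\,(\mathrm{Var}\,g)^2\le\mu(g)\le\mathrm{Var}\,g,$$

where $C$ depends only on $w$.

Next take a sequence with $\mathrm{Var}\,g_n\to\infty$. After subtracting means and passing to a subsequence, $g_n/\sqrt{\mathrm{Var}\,g_n}$ converges with all derivatives to a nonconstant analytic function. Remove small neighborhoods of its finitely many critical points, and approximate $w$ in $L^1$ by a smooth function. One integration by parts shows that $\langle e^{ig_n}\rangle\to0$.

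Finally, $\mu$ is continuous, and it is positive for nonconstant $g$. It is therefore bounded away from zero whenever $\mathrm{Var}\,g$ is. Taking infima proves the claims. ∎

We will also use the operator $L=9f^2\,\mathrm d^2/\mathrm df^2=\vartheta(\vartheta-3)$, where $\vartheta=v\,\mathrm d/\mathrm dv$. Since $\Psi$ is quadratic in the spins, two binaries with the same masses satisfy exactly

$$Lg=N\,[A\,(s-s')+B\,(d-d')],\tag{9}$$

where

$$
\begin{aligned}
A&=\frac{940}{3v^2}-\frac{400\bar s}{v}+9\gamma_s-\frac{3760\pi}{3}v+2\lambda_sv^2,\\
B&=\delta\left[\frac{190}{3v^2}+9\gamma_d-260\pi v+2\lambda_dv^2\right]-\frac{5\bar d}{v}.
\end{aligned}
$$

The bars denote means over the two binaries. For $\delta>0$ we write $F_\kappa=B/\delta-\kappa A$.

## IV. Results

### A. Identifiability

**Result 1.** *For arbitrary real spins, the phase determines both masses and both spins, up to exchange of the bodies when $m_1=m_2$. Every superspinar binary has $D>0$.*

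*Proof.* The coefficient of $x^{-5}$ determines $\mathcal M_c$. That of $x^{-3}$ is proportional to $\mathcal M_c^{-1}\eta^{-2/5}\psi_2$. It determines $\eta$, because

$$\eta\frac{\mathrm d}{\mathrm d\eta}\left(\eta^{-2/5}\psi_2\right)=-\eta^{-2/5}\left(\frac{743}{378}-\frac{11}{3}\eta\right)<0\tag{10}$$

for $\eta\le1/4$. The next three coefficients give $\beta$, $\sigma$ and $\gamma$. If $\delta>0$, then $\beta$ and $\gamma$ determine the spins by Eq. (3). If $\delta=0$, then $\beta$ and $\sigma$ determine $s$ and $d^2$.

Suppose $D_\Psi=0$. Along a minimizing sequence the coefficients converge to those of the source, so the masses converge too. A subsequence of the spins converges in $\mathcal K$. The limit is a black hole binary with the phase of the source, which forces $\chi\in\mathcal K$. Hence a superspinar binary has $D_\Psi>0$, and the Lemma gives $D>0$. ∎

### B. Thresholds for light binaries

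Let $\|\cdot\|_\perp$ be the root-mean-square norm after projecting out $1,f,x^{-5},x^{-3}$. The noise curve enters the leading terms through three positive constants:

$$K_3=\|x^{-2}\|_\perp,\qquad K_4=\min_a\|x^{-1}+ax^{-2}\|_\perp,\qquad K_5=\min_{a,a'}\|\ln f+ax^{-1}+a'x^{-2}\|_\perp .$$

Let $\Delta\beta$, $\Delta\sigma$ and $\Delta\gamma$ be the differences between the values at $\chi$ and $\chi'$, both evaluated at the true masses.

**Result 2.** *As $\nu\to0$, uniformly for $(q,\chi)$ in compact subsets of $(0,1)\times\mathbb R^2$,*

$$D_\Psi=[1+O(\nu)]\,\hat D,\qquad \hat D=\min_{\chi'\in\mathcal K}\|\hat g\|_\perp,\qquad \hat g=N\left(\frac{\Delta\beta}{\nu^2x^2}-\frac{\Delta\sigma}{\nu x}-\Delta\gamma\ln f\right).\tag{11}$$

*For fixed $q<1$ and fixed $\chi\notin\mathcal K$, with $|\beta|\ne\beta_{\max}$ and $\chi^*\notin\partial\mathcal K$,*

$$D_\Psi=\frac{3\,[1+O(\nu)]}{128\eta}\times\begin{cases}K_3\,(|\beta|-\beta_{\max})\,\nu^{-2}&\text{in class I},\\[2pt] K_4\,E\,\nu^{-1}&\text{in class II},\\[2pt] K_5\,\delta\Gamma|\zeta|/R&\text{in class III}.\end{cases}\tag{12}$$

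*Proof of Eq. (11).* Let $y=(y_0,y_2,y_3,\dots)$ be the coefficients of $g$ on the functions (8). Minimized over time and phase, $\sqrt{\mathrm{Var}\,g}$ is a norm of $y$, and so is equivalent to $|y|$. Templates with the true masses have $|y|=O(\nu^{-2})$, so it suffices to consider templates obeying this bound.

The relation $y_0=N\nu^{-5}[1-(\mathcal M_c/\mathcal M_c')^{5/3}]$, together with the expression for $y_2$ and Eq. (10), gives

$$\mathcal M_c'/\mathcal M_c-1=O(\nu^5|y|),\qquad \eta'-\eta=O(\nu^3|y|).\tag{13}$$

In particular $\eta'$ stays away from $0$ and $1/4$, so all coefficients are smooth in the template parameters. Replacing the template masses by the true ones changes $y_3$ by $O(\nu|y|)$, and the later coefficients by less. Hence

$$(y_3,y_4,y_5)=N\,(\Delta\beta\,\nu^{-2},\,-\Delta\sigma\,\nu^{-1},\,-\Delta\gamma)+O(\nu|y|).$$

By Eq. (3), this implies $|\chi-\chi'|=O(|y|)$. The last three coefficients each carry a positive power of $\nu$, so they are $O(\nu|y|)$. The factor $\ln\nu$ at 3PN order multiplies only the mass differences (13) and does not affect this estimate. Modulo $1$ and $f$, we obtain

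$$g=y_0x^{-5}+y_2x^{-3}+\hat g+O(\nu|y|).\tag{14}$$

Therefore $D_\Psi\ge[1-O(\nu)]\hat D$.

For the converse, choose $\chi'$ attaining $\hat D$. Since $\|\cdot\|_\perp$ is a norm on the span of $x^{-2},x^{-1},\ln f$, both $\hat g$ and $\chi-\chi'$ are $O(\hat D)$. Choose $y_0,y_2=O(\hat D)$ to cancel the components of $\hat g$ that are projected out. Because $\hat D=O(\nu^{-2})$, these values require only small mass shifts, and Eq. (10) shows that they can be realized. The same estimates then give Eq. (14) with error $O(\nu\hat D)$.

*Proof of Eq. (12).* In class I, $\|\hat g\|_\perp=NK_3|\Delta\beta|\nu^{-2}+O(\nu^{-1})$. The smallest value of $|\Delta\beta|$ is $|\beta|-\beta_{\max}$.

In class II, a point of $\mathcal K$ with $\beta'=\beta$ shows that $\hat D=O(\nu^{-1})$. A minimizer therefore has $\Delta\beta=O(\nu)$. Since $|\beta|<\beta_{\max}$, moving a distance $O(\nu)$ toward $(1,1)$ or $(-1,-1)$ produces any prescribed $O(\nu)$ change of $\beta'$ within $\mathcal K$. It follows that $|\Delta\sigma|\ge E-O(\nu)$, and so $\hat D\ge NK_4E/\nu-O(1)$. The same move, applied to the point that attains $E$, lets $\Delta\beta$ take the value that attains $K_4$. This gives the matching upper bound.

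In class III, the twin shows that $\hat D=O(1)$. A minimizer therefore has $\Delta\beta=O(\nu^2)$ and $\Delta\sigma=O(\nu)$. By Eq. (4) it lies within $O(\nu)$ of $\chi$ or $\chi^*$, and only $\chi^*$ is in $\mathcal K$. Hence $\hat D\ge NK_5|\gamma-\gamma^*|-O(\nu)$. Since $\chi\ne\chi^*$, we have $\zeta\ne0$, so $(\beta,\sigma)$ are local coordinates at the interior point $\chi^*$. Both can be adjusted to attain $K_5$, and Eq. (5) completes the proof. ∎

In classes I and II the Lemma shows that the fitting factor tends to zero with the mass. In class III, $D_\Psi$ tends to a finite limit, however many cycles are observed.

A Fisher analysis does not see this saturation. It replaces $(\beta,\sigma,\gamma)$ by their tangent map at the source, which removes the twin. As $(\beta,\sigma)$ are local coordinates there, the linearized form of Eq. (14) gives a distance of at least a constant times $1/\nu$. The Fisher estimate of $D_\Psi$ is thus too large by an unbounded factor.

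As an illustration, take $S_n\propto f^2$ and $f_0=f_1$, and let $f_2\to\infty$ in the constants. The Müntz formula [12] gives the distance from $x^a$ to the span of the powers $x^{a_j}$ as

$$\sqrt{\frac{10}{10-2a}}\ \prod_j\frac{|a-a_j|}{10-a-a_j}.$$

Treating $\ln x$ as a limit of $(x^a-1)/a$, we find $(K_3,K_4,K_5)\simeq(9.2,\,1.1,\,1.5)\times10^{-4}$. For the class III example of Sec. II B, $D_\Psi$ then saturates at about $2\times10^{-4}$.

Equation (11) also covers sources just beyond the bound. As the excess $\epsilon$ tends to zero, the minimizer lies within $O(\epsilon)$ of the source, so we may linearize $\Delta\sigma$. At fixed $\beta$, Eq. (4) gives $\mathrm d\sigma/\mathrm dd=5\zeta/188$. Taking $\epsilon\to0$ and then $\nu\to0$, the arguments for classes I and II yield

$$\frac D\epsilon\simeq\begin{cases}\dfrac{3K_3\beta_{\max}}{128\,\eta\,\nu^2}&\chi_1=\chi_2=1+\epsilon,\\[8pt] \dfrac{15K_4|\zeta|}{128X_2(94-19\delta)\,\nu}&|\chi_1|=1+\epsilon,\ |\chi_2|<1,\\[8pt] \dfrac{15K_4|\zeta|}{128X_1(94+19\delta)\,\nu}&|\chi_2|=1+\epsilon,\ |\chi_1|<1,\end{cases}\tag{15}$$

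where $\zeta\neq0$ in the last two cases. A superspinar primary can therefore be hidden as well, whenever its companion has room to compensate. At equal $|\zeta|$, its advantage over a superspinar secondary is only the factor $(94+19\delta)/[q(94-19\delta)]$.

This agrees qualitatively with Ref. [2], where the class II injection $(1.1,-1.1)$ at $q=0.5$ showed almost no bias. The velocities there are too high for Eq. (12) to be quantitative, however. The same spins at $q=0.1$ are also in class II and did show a bias.

### C. Biases in the mass parameters

Biases are usually computed by linearizing the waveform [13]. Part (a) of the next result uses the full likelihood and holds up to the Schwarzschild innermost stable circular orbit (ISCO), $v=6^{-1/2}$. We consider noise-free data.

**Result 3.** *(a) Let $v\le6^{-1/2}$ on the band, $|\chi_i|\le3/2$ and $\beta>\beta_{\max}$. Assume either that $\chi_1,\chi_2\ge1$, or that $\chi_1\ge\chi_2$ and $q\le7/8$. Consider a template that maximizes the likelihood among black hole templates of the true total mass, and suppose its residual satisfies $|g|<\pi$. Then*

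$$q'<q,\qquad \mathcal M_c'<\mathcal M_c,\qquad m_1'>m_1 .$$

*In particular, an unrestricted best fit with $|g|<\pi$ never has the true masses.*

*(b) Let all template parameters be free. Fix $q<1$, and let $\chi_1,\chi_2\ge1$ with $e=\beta-\beta_{\max}>0$. As $\nu\to0$ and $e/\nu^2\to0$, the best fit satisfies*

$$\frac{\mathcal M_c'-\mathcal M_c}{\mathcal M_c}\sim\frac35\,r_0\,e\,\nu^3,\qquad \frac{\eta'-\eta}{\eta}\sim-\frac{r_2\,e\,\nu}{743/378-11\eta/3},\tag{16}$$

*and $1-\chi_i'=o(e)$. The constants $r_0$ and $r_2$ depend only on the noise weight and $f_0$, and are always positive.*

By the Lemma, the condition $|g|<\pi$ holds automatically for sources close enough to $(1,1)$.

*Proof of (a).* Appendix A establishes three facts on the stated range:

1. $L\Psi$ increases strictly with each spin.
2. At $\chi=(1,1)$ and fixed $M$, $\partial_\eta L\Psi<0$.
3. The source has larger $L\Psi$ than the binary with the same masses and spins $(1,1)$.

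Suppose $\eta'\ge\eta$. Then, throughout the band,

$$L\Psi(\eta,\chi)>L\Psi(\eta,1,1)\ge L\Psi(\eta',1,1)\ge L\Psi(\eta',\chi').$$

Thus $g$ is strictly convex in $f$.

The best fit maximizes $\langle\cos g\rangle$, so stationarity in time and phase gives $\langle\sin g\rangle=\langle f\sin g\rangle=0$. Hence $\sin g$ changes sign at least twice. It has the sign of $g$, so by convexity it changes sign exactly twice, with the pattern $+,-,+$.

If some $\chi_i'<1$, let $T=\partial\Psi'/\partial\chi_i'$. Otherwise let $T=-\partial\Psi'/\partial\eta'$. In either case $T$ is an allowed variation of the template and is strictly convex. After we subtract its chord through the two zeros of $g$, it too has the pattern $+,-,+$. Therefore $\langle T\sin g\rangle>0$. This quantity is the derivative of the overlap along $T$, which contradicts maximality. Hence $\eta'<\eta$, and the three inequalities follow at fixed $M$.

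*Proof of (b).* Both components of $\chi-\chi'$ are nonnegative. Thus $\Delta\beta\ge e$ and $|\chi-\chi'|=O(\Delta\beta)$, so $\hat g=N\Delta\beta\,\nu^{-2}[x^{-2}+O(\nu)]$. It follows that $D_\Psi\sim NK_3e\nu^{-2}\to0$. By the proof of the Lemma, the best fit has $\sqrt{\mathrm{Var}\,g}\sim D_\Psi$.

Write the projection residual of $x^{-2}$ as

$$r=r_0x^{-5}-r_2x^{-3}+x^{-2}+c_0+c_1x^3 .$$

Equation (14) and the Pythagorean theorem give $\Delta\beta\sim e$ and $(y_0,y_2)=Ne\nu^{-2}[(r_0,-r_2)+o(1)]$. The first relation is the claim about the spins. With Eq. (10), the second gives Eq. (16).

The function $r$ is orthogonal to four distinct powers. It must change sign at least four times, since otherwise a combination of those powers would have the same sign as $r$. Descartes' rule of signs [12] then forces its five coefficients to alternate. Hence $r_0,r_2>0$. ∎

The restriction to the true total mass in (a) is relevant to Ref. [2], where each waveform ends at its own ISCO frequency $f_c$. Such a cutoff puts a cusp in the likelihood [14]. If $w$ is continuous and positive at $f_c$, the overlap is

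$$\frac{\int_{f_1}^{\min(f_c,f_c')}w\cos g\,\mathrm df}{\sqrt{W(f_c)W(f_c')}},\qquad W(f)=\int_{f_1}^fw\,\mathrm df .$$

As the source approaches $(1,1)$, the best overlap tends to one, so $f_c'\to f_c$ and $g\to0$. For $f_c'\ne f_c$, the derivative of the overlap with respect to $f_c'$ is then $\mathrm{sgn}(f_c-f_c')\,w(f_c)/[2W(f_c)]+o(1)$, which is nonzero. For small enough excess the best fit thus has $M'=M$ exactly, and (a) applies.

The mass bias therefore needs no degeneracy. The quantity $L\Psi$ is proportional to the time spent per unit frequency. Once the spins reach the bound at fixed $M$, the template can lengthen its inspiral only by lowering $\eta$. The mass ratio is underestimated in both (a) and (b), but the sign of the chirp mass bias differs between them.

### D. Model selection for a superspinar secondary

**Result 4.** *Let $q\le1/2$, $|\chi_2|=1+\epsilon>1$ and $m_1|\chi_1|+m_2|\chi_2|\le M$. Suppose the band lies within $1/6\le v\le6^{-1/2}$. Then, for every noise curve,*

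$$D\le\frac{(1-q)\,\epsilon}{35}\,\ln^3\frac{f_2}{f_1}.\tag{17}$$

*The template achieving this bound has the true masses, so the bound also holds with an ISCO cutoff.*

*Proof.* For $\kappa\in[0.18,0.55]$, take the true masses and set $\chi_2'=\mathrm{sgn}\,\chi_2$. Choose $\chi_1'$ so that $s-s'=-\kappa\delta(d-d')$. Then

$$|d-d'|=\frac{2X_2\epsilon}{1+\kappa\delta},\qquad |\chi_1-\chi_1'|=q\epsilon\,\frac{1-\kappa\delta}{1+\kappa\delta}\le q\epsilon .$$

The hypothesis on the spins gives $\chi'\in\mathcal K$ and $|\bar s|,|\bar d|\le1$. By Eq. (9),

$$Lg=\pm\frac{3(1-q)\epsilon}{64(1+\kappa\delta)}\,F_\kappa,$$

with a sign that does not depend on $\kappa$. Put $L_3=(\vartheta+2)L$. Appendix A shows that

$$F_{0.18}>0>F_{0.55},\qquad |(\vartheta+2)F_\kappa|\le2540\,(1+\kappa\delta).\tag{18}$$

It also constructs a function $Z$ with three zeros in the band such that

$$L_3Z=1,\qquad |Z|\le\frac{1.22\,b^3}{24},\qquad b=\frac16\ln\frac{f_2}{f_1}.\tag{19}$$

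Consider the second divided difference of $g$ with respect to $f$ at these three zeros. It is continuous in $\kappa$, and by Eq. (18) it has opposite signs at the two ends of the interval. It therefore vanishes for some $\kappa$. For this $\kappa$, a shift of time and phase makes $g$ vanish at all three zeros.

By Rolle's theorem, each factor $\vartheta-n$ reduces the number of zeros of a function by at most one. In particular $Z$ has no fourth zero. At any other frequency $f$, the function $g-[g(f)/Z(f)]Z$ has four zeros, so its image under $L_3$ vanishes somewhere in the band. Hence

$$|g|\le|Z|\max|L_3g|\le\frac{1.22\,b^3}{24}\cdot\frac{3\cdot2540}{64}\,(1-q)\epsilon<\frac{(1-q)\epsilon}{35}\ln^3\frac{f_2}{f_1}.$$

Finally, $D\le D_\Psi\le\max|g|$. ∎

The hypotheses cover every injection of Ref. [2] in which only the secondary is a superspinar. These have $|\chi_1|\le0.8$, $\epsilon=0.1$ and $f_1=20$ Hz. Equations (7) and (17) give the following bounds.

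| $(m_1,m_2)/M_\odot$ | $f_2$ | Bound on $D$ | SNR needed for a $5\sigma$ detection with probability $1/2$ |
|---|---|---|---|
| $(30,3)$ | 133 Hz | $<0.018$ | $>270$ |
| $(10,5)$ | 293 Hz | $<0.028$ | $>170$ |

The SNRs quoted in Ref. [2] for these masses are about 80 and 74. Within our waveform model, no change of prior, statistic or noise curve could give a reliable detection at those SNRs. The bound (17) is not sharp, since it does not use the freedom in the masses.

## V. Summary and conclusion

We have compared the inspiral of a superspinar binary with those of all aligned-spin black hole binaries. The two can always be separated in principle. For light binaries, the position of the source in the $(\beta,\zeta)$ plane decides whether their phase distance scales as $\nu^{-2}$, $\nu^{-1}$ or $\nu^0$. Forecasts for subsolar-mass superspinars should therefore check the twin (5), or use Eq. (11) in place of a Fisher error. We have also determined the sign of the mass bias caused by the Kerr bound, and bounded the power of every test for a superspinar secondary.

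These statements concern the model of Sec. II. Results 1, 2 and 3(b) remain true if smooth spin-dependent terms are added at 3PN and 3.5PN order, whereas Results 3(a) and 4 use the explicit coefficients. We have not evaluated the constants in the $O(\nu)$ errors, and they may be large. We have omitted the PN amplitude corrections included in Ref. [2], as well as horizon absorption, precession and higher harmonics. Higher harmonics can improve spin measurements [3,4], and their effect on the twins remains to be determined.

## Appendix A: Inequalities for the phase coefficients

Throughout this appendix $0<v\le6^{-1/2}$. In decimal form,

$$
\begin{aligned}
\gamma_s&\simeq244.42+6.11\eta,&\lambda_s&\simeq5892.3-4356.2\eta+4.2\eta^2,\\
\gamma_d&\simeq78.77+9.44\eta,&\lambda_d&\simeq2358.5-75.8\eta+37.1\eta^2 .
\end{aligned}
$$

We will use the explicit form

$$F_\kappa=\frac{190-940\kappa}{3v^2}+\frac pv+9(\gamma_d-\kappa\gamma_s)+\pi\left(\frac{3760\kappa}{3}-260\right)v+2(\lambda_d-\kappa\lambda_s)v^2,$$

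where $p=400\kappa\bar s-5\bar d/\delta$.

**1. Monotonicity in the spins.** The derivatives of $L\Psi$ with respect to $X_1\chi_1$ and $X_2\chi_2$ are $N(A\pm B)$. For $|\chi_i|\le3/2$ we have $|400\bar s\pm5\bar d|\le607.5$. Therefore

$$A\pm B\ge\left(\frac{250}{v^2}-\frac{607.5}{v}\right)+(1476-4755v+4922v^2)>0 .$$

The first bracket is positive for $v<0.411$, and the second has negative discriminant. In particular $A>0$.

**2. Monotonicity in $\eta$.** At $\chi=(1,1)$ we have $s=1$ and $d=\delta$, with $\delta^2=1-4\eta$. Then $L\Psi=Nv^{-5}\sum_{j=0}^3Q_j\eta^j$, where

$$
\begin{aligned}
Q_0&\simeq40+88.5v^2-126.0v^3-82.1v^4+1463v^5+(652.2\ln4v-4776)v^6+14595v^7,\\
Q_2&\simeq171.4v^4-340v^5-88.0v^6+1305v^7,\\
Q_3&\simeq197.3v^6-296.9v^7 .
\end{aligned}
$$

The derivative $\partial_\eta L\Psi$ has the sign of $-(Q_0-Q_2\eta^2-2Q_3\eta^3)$, in which $Q_1$ has dropped out.

The $v^2$, $v^3$ and $v^4$ terms of $Q_0$ have a positive sum. Since $v\ln4v>-0.092$, the remaining nonconstant terms exceed $v^5(1400-4780v+14500v^2)$, which is positive. Thus $Q_0>40$. Also $Q_2<7.3$ and $Q_3<1$, so the derivative is negative.

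**3. Comparison with $(1,1)$.** If $\chi_1,\chi_2\ge1$, the claim follows from part 1. Otherwise $\chi_1\ge\chi_2$ and $\delta\ge1/15$. Equation (9) with $\chi'=(1,1)$ becomes

$$\frac{Lg}{N}=\frac3{94}(\beta-\beta_{\max})A+\delta\,(d-\delta)\,F_{19/94}.$$

We first show that $d\ge\delta$. If $s\ge1$, this follows from $d-\delta s=2\eta(\chi_1-\chi_2)$. If $s<1$, it follows from $\beta>\beta_{\max}$.

Since $d\le3/2$, the condition $\beta>\beta_{\max}$ also gives $s>0.69$. At $\kappa=19/94$ we then have $400\kappa\bar s>68$ and $5\bar d/\delta<59$, so $p>0$. The $v^{-2}$ term of $F_{19/94}$ vanishes and the $v^2$ term is positive. Hence $F_{19/94}>264-21v>0$, and $Lg>0$.

**4. Proof of Eq. (18).** Now $\delta\ge1/3$, $\eta\le2/9$ and $v\ge1/6$, and $|p|\le400\kappa+15$. At the ends of the interval,

$$
\begin{aligned}
F_{0.18}&\ge\left(\frac{6.9}{v^2}-\frac{87}{v}\right)+(312-109v+2595v^2)>-275+310>0,\\
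F_{0.55}&\le\left(-\frac{109}{v^2}+\frac{235}{v}\right)+(-488+1349v-729v^2)<0 .
\end{aligned}
$$

In the second line, both brackets increase with $v$ and are negative at $v=6^{-1/2}$.

Next, $(\vartheta+2)F_\kappa=p/v+G_\kappa$, where

$$G_\kappa=18(\gamma_d-\kappa\gamma_s)+\pi(3760\kappa-780)v+8(\lambda_d-\kappa\lambda_s)v^2 .$$

The bound $(400\kappa+15)/v+|G_\kappa|$ is convex in $\kappa$. It therefore suffices to compare it with $2540(1+\kappa/3)$ at the two ends.

- At $\kappa=0.18$, we have $0<G_\kappa\le660-324v+11660v^2$. The resulting bound is convex in $v$ and is below 2690 at both ends of the range of $v$. This is less than $2540\times1.06$.
- At $\kappa=0.55$, $G_\kappa$ lies between $-1003+4046v-7060v^2$ and $-977+4047v-2900v^2$. Thus $|G_\kappa|\le530$, and the bound is at most 1940.

**5. Proof of Eq. (19).** Let $u$ be $\ln v$ measured from the center of the band, so that $|u|\le b<0.448$. The kernel of $L_3$ is spanned by $1$, $e^{3u}$ and $e^{-2u}$, and $L_3u=-6$. The kernel contains

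$$U=\tfrac2{15}(e^{3u}-1)-\tfrac3{10}(e^{-2u}-1)=u+u^3+\tfrac14u^4+\tfrac7{20}u^5+\tfrac{13}{120}u^6+\cdots,$$

whose coefficients from $u^3$ onward are all positive.

The even part of $U-u-u^3$ lies in $[0,0.28b^4]$. Its odd part divided by $u$ lies in $[0,0.37b^4]$. Set $k=3b^2/4+0.185b^4$. Using $|u^3-3b^2u/4|\le b^3/4$, we obtain

$$\left|\frac{U-0.14b^4}{1+k}-u\right|\le\frac{b^3}{4}\,\frac{1+0.56b+0.74b^2}{1+0.75b^2}\le\frac{1.22\,b^3}{4}.$$

Let $U_*$ be the best uniform approximation to $u$ from the kernel. Its error is no larger than this. The kernel is a three-dimensional Chebyshev space, so by the alternation theorem [12] the error alternates in sign at four points and has three zeros. The function $Z=(U_*-u)/6$ satisfies Eq. (19).

## References

[1] E. G. Gimon and P. Hořava, Phys. Lett. B **672**, 299 (2009).

[2] N. Uchikata and T. Narikawa, arXiv:2104.12968.

[3] C. Van Den Broeck and A. S. Sengupta, Class. Quantum Grav. **24**, 1089 (2007).

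[4] M. Wade, J. D. E. Creighton, E. Ochsner and A. B. Nielsen, Phys. Rev. D **88**, 083002 (2013).

[5] K. S. Sruthy, N. V. Krishnendu, C. Chakraborty and N. Uchikata, arXiv:2605.18428.

[6] A. B. Nielsen, arXiv:1203.6603.

[7] E. Baird, S. Fairhurst, M. Hannam and P. Murphy, arXiv:1211.0546.

[8] M. Pürrer, M. Hannam and F. Ohme, Phys. Rev. D **93**, 084042 (2016).

[9] S. Khan *et al.*, Phys. Rev. D **93**, 044007 (2016).

[10] N. Cornish, L. Sampson, N. Yunes and F. Pretorius, arXiv:1105.2088.

[11] T. Tanaka and H. Tagoshi, Phys. Rev. D **62**, 082001 (2000).

[12] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, New York, 1995), Chaps. 3 and 4.

[13] C. Cutler and M. Vallisneri, Phys. Rev. D **76**, 104018 (2007).

[14] I. Mandel, C. P. L. Berry, F. Ohme, S. Fairhurst and W. M. Farr, Class. Quantum Grav. **31**, 155005 (2014).
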